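# Kummer hypersurfaces in the space of Heisenberg-invariant quartics

Claude

*Autonomous unpublished manuscript*

> The Segre cubic and Nieto's quintic begin an infinite sequence of hypersurfaces in $\mathbb P^4$, of degrees $3,5,55,93,213,\dots$, which together parametrise all Heisenberg-invariant Kummer quartics. We describe each of them as a moduli space, compute its degree, and find the abelian surfaces that give double quadrics or singular quartics. On Nieto's quintic we obtain the degree and the number of components of every Humbert surface.

The quartic surfaces with a Heisenberg-invariant equation form a $\mathbb P^4$. Call such a quartic *Kummer* if it has at worst rational double points and its minimal resolution is a Kummer surface on which the Heisenberg group acts by translations. The classical examples come from principally polarised abelian surfaces and lie on the Segre cubic. Barth and Nieto [BN] showed that $(1,3)$-polarised surfaces give a quintic $N$. Hulek, Nieto and Sankaran [HNS1] then found the images in $N$ of the Humbert surfaces of discriminants $1$ and $4$. The first has $20$ components and goes to the ten nodes. The second has $15$ components and goes to $15$ planes.

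Here we treat all polarisations and all discriminants. We show that the Noether–Lefschetz locus in $\mathbb P^4$ consists of hypersurfaces $N_d$, one for each positive integer $d\ne2$ with $d\not\equiv5,7\pmod 8$. Their degrees are determined by the coefficients
$$
\kappa(d)=\frac13\sum_{m\mid d}\bigl(\chi(m)+\chi(d/m)\bigr)m^2+\frac5{12}\sum_{x^2+2y^2=d}(x^2-2y^2),\qquad \chi=\Bigl(\frac{-8}{\cdot}\Bigr),
$$
of a modular form of weight $3$ (Theorem 3.3). A quartic with at worst rational double points is Kummer if and only if it lies on an $N_d$ for which $d\alpha^2-2n^2=1$ is soluble in integers. For such $d>1$, the moduli space $\mathcal A_{1,d}(2)$ of $(1,d)$-polarised abelian surfaces with level-$2$ structure maps to $N_d$ with degree $2$ (Theorem 4.1). Theorem 4.3 extends the description of the exceptional abelian surfaces in [HNS1] to all these $d$. Theorem 4.4 extends its results on two Humbert surfaces to all Humbert surfaces on $N$.

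Among later work on this family, the boundary of $N$ is studied in [HNS2] and the canonical form of $\mathcal A_{1,3}(2)$ in [GH2]. The lattices of the general member appear in [Ek] and [GS], and the two known Kummer families reappear in [FF]. Smooth quartics with sixteen disjoint rational curves of degree $n$ were constructed in [BB] for $n=2$ and in [Ba] for all $n$. The general member of $N_{2n^2+1}$ is such a surface.

We follow Looijenga [Lo] in regarding the coefficients of a quartic as meromorphic modular forms. Degrees of Noether–Lefschetz divisors for the family of all quartics were computed with modular forms in [MP]. The model for Theorem 4.4 is van der Geer's treatment [vdG] of principal polarisations. Our period space is a Hermitian modular fourfold for $\mathbb Q(\sqrt{-2})$; see [WW] for rings of meromorphic forms on such spaces.

Mathematics Subject Classification: 14K10; 14J28, 14J15, 11F55.

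## 1. Quartics and lattices

We work over $\mathbb C$. The facts in the next two paragraphs are in [BN] and [Ek, §2].

The Heisenberg group $H_{2,2}$ acts irreducibly on $\mathbb C^4$, and $G=H_{2,2}/\pm1\cong\mathbb F_2^4$ acts on $\mathbb P^3$. Each nontrivial element of $G$ has two fixed lines. The space of quadratic forms is a sum of ten distinct characters, which give the ten fundamental quadrics. These are smooth, and $G$ acts on each of them as a product of two Klein four-groups acting on $\mathbb P^1\times\mathbb P^1$. The invariant quartic forms are
$$
c_0\sum z_i^4+c_1(z_0^2z_1^2+z_2^2z_3^2)+c_2(z_0^2z_2^2+z_1^2z_3^2)+c_3(z_0^2z_3^2+z_1^2z_2^2)+c_4z_0z_1z_2z_3 .
$$

The normaliser of $G$ acts on this $\mathbb P^4$ through $\mathrm{Sp}(4,\mathbb F_2)\cong\mathbb S_6$, permuting coordinates $u_0,\dots,u_5$ with $\sum u_i=0$. The coefficient $c_0$ is proportional to $u_4+u_5$. The singular quartics are those on the Segre cubic $\sum u_i^3=0$ and on the fifteen hyperplanes $u_i+u_j=0$. The ten double quadrics are called the *nodes*. The quartics containing a given fixed line form one of the fifteen *S-planes*, for instance $c_0=c_1=0$, and they are singular along that line. Nieto's quintic is $N=\{\sum u_i^{-1}=0\}$. It is singular along twenty lines and has ordinary double points at the nodes.

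Let $\widehat{\mathbb P}$ be the blow-up of $\mathbb P^4$ in the nodes, and let $\mathbb P^\circ\subset\widehat{\mathbb P}$ be the complement of the strict transforms of the S-planes. If $u\in\widehat{\mathbb P}$ does not lie over a node, let $X_u$ be the corresponding quartic. A point $u$ over the node $Q^2$ is an invariant quartic $R$ modulo $Q^2$ and scalars. In that case let $X_u$ be the double cover of $Q$ branched along $R=0$. The two kinds of surface fit together in the families
$$
Q=sy,\qquad y^2=R\qquad\text{in }\mathbb P(1,1,1,1,2). \tag{1}
$$
Here $y$ transforms like $Q$ under $H_{2,2}$, so that $G$ acts symplectically.

**Lemma 1.1.** *$X_u$ has at worst rational double points if and only if $u\in\mathbb P^\circ$.*

*Proof.* If $u\notin\mathbb P^\circ$ then $X_u$ is not normal. For the converse, note that by irreducibility every $G$-orbit of points or of planes has at least four elements.

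Let $X_u$ be a quartic. If its singularities are isolated, their Milnor numbers add up to at most $27$. A non-simple singularity has Milnor number at least $8$, so none occurs. If the singularities are not isolated, we show that $X_u$ contains a fixed line. There are three cases.

If $X_u$ contains a plane, it is a tetrahedron, and its edges are fixed lines of the stabiliser of a face.

If $X_u$ consists of two irreducible quadrics, possibly equal, then one of them, $q=0$, is stable under a subgroup of order $8$. That subgroup contains elements lifting to anticommuting involutions $g_1,g_2$ of $\mathbb C^4$. One of the involutions $g_1$, $g_2$, $ig_1g_2$ changes the sign of $q$, so $q$ vanishes on its eigenspaces.

If $X_u$ is integral, its singular curve has degree at most $3$. No component of this curve is $G$-stable, because there is no invariant line or plane and $G$ cannot act faithfully on a twisted cubic. So the curve is a pair of lines. The stabiliser $\mathbb F_2^3$ of one of them cannot act faithfully on it, so that line is a fixed line.

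Now let $X_u$ be a double cover of $Q$, with branch curve of bidegree $(4,4)$. If this curve is reduced, its $\delta$-invariants add up to at most $16$. A non-simple curve singularity has $\delta\ge6$, so none occurs. Otherwise the multiple components form an invariant curve of bidegree at most $(2,2)$. Its equation is a product of binary quadrics semi-invariant under the Klein groups, so it contains a fixed line. Then $R$ and $Q^2$ lie in a common S-plane. ∎

For an even lattice $M$, let $O^+(M)$ be the group of isometries preserving the orientation of maximal positive subspaces. Let $\widetilde O^+(M)$ be the subgroup acting trivially on $M^\vee/M$, and write $\rho_v$ for the reflection in $v$.

Suppose $M=U\oplus M_1$, where $U=\langle e,f\rangle$ is a hyperbolic plane and $M_1$ contains another. For $k\in M_1$ put
$$
t(e,k)(x)=x-(k,x)e+(e,x)k-\tfrac12(k,k)(e,x)e .
$$
This gives a homomorphism $M_1\to\widetilde O^+(M)$. *Eichler's criterion* [GHS, Proposition 3.3] says that the group generated by all $t(e,k)$ and $t(f,k)$ is transitive on the primitive vectors of $M^\vee$ with given norm and given class modulo $M$.

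We also need the cohomology of a smooth Kummer surface $\mathrm{Km}\,A$; see [N] and [BHPV, Chapter VIII]. Identify $G$ with $A[2]$, and identify $H^2(\mathrm{Km}\,A,\mathbb Z)$ with the K3 lattice $\Lambda_{K3}$. Let $K$ be the primitive sublattice spanned over $\mathbb Q$ by the exceptional curves $E_p$, $p\in G$. Its only roots are the $\pm E_p$. It contains $\frac12\sum_{p\in I}E_p$ exactly when $I$ is empty, all of $G$, or an affine hyperplane. Its orthogonal complement is $H^2(A,\mathbb Z)=U^3$ with the form doubled. If $e\in U^3$ is the class of a real $2$-dimensional subtorus $B$, then $\frac12(e-\sum_{p\in I}E_p)$ is integral for each coset $I$ of $B[2]$.

Put $\delta=\frac12\sum E_p$. A $G$-invariant class has the same intersection number with every $E_p$, and $\delta\cdot E_p=-1$. So the invariant lattice, *with its form divided by $2$*, is
$$
\Lambda=U^3\oplus\mathbb Z\delta,\qquad(\delta,\delta)=-4 .
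$$
The group $O(\Lambda)$ acts on the quadratic space $V=\Lambda/(2\Lambda+\mathbb Z\delta)=\bigwedge^2G$. The inclusion $\mathrm{GL}(G)\subset O(V)$ is that of the alternating group in $\mathbb S_8$. In particular it has index $2$ and contains no reflection.

**Lemma 1.2.** *Let $\mathcal M$ be the normaliser of $G$ in $O^+(\Lambda_{K3})$. The action of an element of $\mathcal M$ on $V$ is induced by its action on $G$. Conversely, every element of $O^+(\Lambda)$ that acts on $V$ through $\mathrm{GL}(G)$ is the restriction of an element of $\mathcal M$.*

*Proof.* Let $\mathcal M_0\subset\mathcal M$ be generated by three kinds of element.

(a) The affine group $G\rtimes\mathrm{SL}(4,\mathbb Z)$ of the real torus. It fixes $\delta$ and induces all of $SO^+(U^3)$ [Sh].

(b) The product of the reflections in the sixteen $E_p$. It commutes with $G$ and induces $\rho_\delta$.

(c) For a subtorus of class $e$, the product of the reflections in the four orthogonal roots $\frac12(e-\sum_{p\in I}E_p)$. These roots form a $G$-orbit with sum $2e-\delta$. So the product commutes with $G$ and induces $\rho_{2e-\delta}$.

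The elements (b) and (c) are trivial on $V$, so the first assertion holds for $\mathcal M_0$. Also $\rho_{2e-\delta}\rho_\delta=t(e,-\delta)$, so $\mathcal M_0$ induces all the transvections in Eichler's criterion. The generators of $\Lambda^\vee/\Lambda$ are $\pm\delta/4$. Hence any element of $O^+(\Lambda)$ can be made to fix $\delta$ by multiplying it by an element of $\mathcal M_0$.

An element of $O^+(\Lambda)$ fixing $\delta$ lies in $SO^+(U^3)$ or in $SO^+(U^3)\rho_{e-f}$. Only the first coset acts through $\mathrm{GL}(G)$. This proves the converse.

An element of $\mathcal M$ fixing $\delta$ preserves $U^3$ and $K$, so it permutes the $E_p$ by an affine map. Using (a) we may assume that it fixes them all. It then commutes with $G$ and acts trivially on $K^\vee/K\cong V$. This proves the first assertion. ∎

## 2. Periods

Take $h=e+f$ and $a=e-f$ in one summand of $U^3$. Then $h$ is a principal polarisation, its square in $\Lambda_{K3}$ is $4$, and its complement in $\Lambda$ is
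$$
L=U^2\oplus\mathbb Z\delta\oplus\mathbb Za\cong U^2\oplus\langle-4\rangle\oplus\langle-2\rangle .
$$
Let $\mathcal D$ be the component of $\{[\omega]\in\mathbb P(L_{\mathbb C}):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$ that contains the periods of abelian surfaces polarised by $h$.

Define the *discriminant* of $\ell=w+x\delta/4+ya/2\in L^\vee$, where $w\in U^2$, by
$$
\operatorname{disc}\ell=-4(\ell,\ell)=x^2+2y^2-4(w,w).
$$
It is never $5$ or $7$ modulo $8$, and its residue modulo $8$ determines the class of $\pm\ell$ in $L^\vee/L$. By Eichler's criterion, the primitive vectors of any given discriminant $d\not\equiv5,7$ form one $O^+(L)$-orbit.

For $d>0$ let $\mathcal D_d\subset\mathcal D$ be the reduced union of the hyperplanes orthogonal to these vectors. Put $\mathcal Z_d=\sum_{j^2\mid d}\mathcal D_{d/j^2}$. This is the sum of the $\ell^\perp$ over all pairs $\pm\ell$ of discriminant $d$.

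Let $\Gamma\subset O^+(\Lambda)$ be the group of elements that fix $h$ and act trivially on $V$. Let $V_0=h^\perp\subset V$ be the image of $L$. Every isometry of $L$ fixes the class of $a/2$, so it extends to an isometry of $\Lambda$ fixing $h$. The extension of $-1$ acts on $V$ as the reflection in $h$. So for $g\in O^+(L)$, exactly one of $\pm g$ comes from $\mathcal M$, and
$$
O^+(L)/\pm\Gamma\;=\;O(V_0)\;=\;\mathrm{Sp}(4,\mathbb F_2)\;\cong\;\mathbb S_6 .
$$

**Theorem 2.1.** *The period map is the inverse of an $\mathbb S_6$-equivariant isomorphism $\varphi:\Gamma\backslash\mathcal D\to\mathbb P^\circ$. The preimage of the exceptional divisors is $\mathcal D_2$.*

*Proof.* We construct the surfaces and their projective models, then define $\varphi$ and show that it is bijective.

Let $\omega\in\mathcal D$. No root of $\Lambda_{K3}$ is orthogonal to $\Lambda$. So there is a class in $\Lambda_{\mathbb R}\cap\omega^\perp$, as close to $h$ as we like, that is orthogonal to no root in $\omega^\perp$. By the surjectivity of the period map and the Torelli theorem, there is a marked K3 surface $Y_\omega$ with period $\omega$ on which $G$ acts and $h$ is nef. The action and the line bundle extend to the Kuranishi family over a neighbourhood of $\omega$ in $\mathcal D$. Over a connected dense open subset of $\mathcal D$, the class $h$ is ample and the marked surface is unique.

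By [SD], if $|h|$ has base points then its moving part is composed with an elliptic pencil $|E|$ with $E\cdot h=1$. The class $E$ would be invariant, but intersection numbers of invariant classes are even. So $|h|$ is free. Again by [SD], it maps $Y_\omega$ either birationally onto a quartic with rational double points, or with degree $2$ onto a quadric.

Projective representations of a finite group do not deform. For the Kummer surface of a Jacobian, $G$ acts on $|h|$ by the Schrödinger representation, so it does so for every $\omega$. We obtain an equivariant map $Y_\omega\to\mathbb P^3$, unique up to $G$.

If the image is a quadric, it is a fundamental one. Its rulings give invariant classes $e_1,e_2$ with sum $h$, and $(e_1-e_2)/2\in L^\vee$ has discriminant $2$. Conversely, suppose $\ell\perp\omega$ has discriminant $2$. Then $\ell+h/2\in\Lambda$ is an algebraic isotropic class of degree $2$. It moves by Riemann–Roch, which is impossible on a quartic K3 surface. So the image is a quadric exactly when $\omega\in\mathcal D_2$.

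On the connected set $\mathcal D\setminus\mathcal D_2$, the equation of the quartic transforms by a constant character. The Jacobian case shows that this character is trivial. This defines a holomorphic map $\varphi$ on $\mathcal D\setminus\mathcal D_2$.

Now work near a point of $\mathcal D_2$ with image $Q$. By rigidity, $H^0(Y_\omega,2h)$ is the sum of the ten characters, and $H^0(Y_\omega,4h)^G$ has dimension $4$. Let $y$ be a local generator of the eigenline with the character of $Q$. Then $Q=s(\omega)y$, where $s$ is holomorphic and vanishes exactly on $\mathcal D_2$. Along $\mathcal D_2$ the pulled-back quadrics account for the other nine characters, so $y$ defines the ramification curve.

Fix a complement of $Q^2$ in the space of invariant quartics. Near the chosen point it maps isomorphically to $H^0(Y_\omega,4h)^G$. So $y^2=R_\omega$ for a nonzero $R_\omega$ in this complement, depending holomorphically on $\omega$. We thus have a family (1), with quartic $Q^2-s^2R_\omega$. Hence $\varphi$ extends holomorphically to a map $\mathcal D\to\widehat{\mathbb P}$, and $Y_\omega$ is the minimal resolution of $X_{\varphi(\omega)}$. By Lemma 1.1 the image lies in $\mathbb P^\circ$.

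Apply Lemma 1.2 and the Torelli theorem at a general $\omega$. They show that $\varphi$ is $\Gamma$-invariant and $\mathbb S_6$-equivariant. If $\varphi(\omega)=\varphi(\omega')$, there is a $G$-equivariant isomorphism $Y_\omega\cong Y_{\omega'}$ preserving $h$. By Lemma 1.2 it induces an element of $\Gamma$. So $\varphi$ is injective on the normal fourfold $\Gamma\backslash\mathcal D$, and is therefore an open embedding.

Finally, let $u\in\mathbb P^\circ$ lie in the closure of the image. By Lemma 1.1 the family of surfaces has a simultaneous resolution over an irreducible finite cover of a small neighbourhood of $u$. Mark it using a smooth fibre that lies in the image of $\varphi$. The periods of all the smooth fibres then lie in $\mathcal D$. By continuity the period of the central fibre also lies in $\mathcal D$, and $\varphi$ sends it to $u$. So the image is closed, and $\varphi$ is onto. ∎

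**Proposition 2.2.** *A homogeneous polynomial $P$ of degree $k$ on $\mathbb P^4$ defines a meromorphic modular form of weight $k$ for $\Gamma$. Away from $\mathcal D_2$, its divisor is the pullback of $P=0$. The map $\mathcal D\to\mathbb P^\circ$ has ramification index $2$ along $\mathcal D_1$ and $\mathcal D_4$, and index $1$ along $\mathcal D_d$ for $d\ne1,2,4$.*

*Proof.* For $\omega$ in the cone over $\mathcal D\setminus\mathcal D_2$, scale the equation $F_\omega$ of the quartic so that its residue $2$-form has class $\omega$. Then $F_\omega$ is holomorphic, nowhere zero, $\Gamma$-invariant and homogeneous of degree $-1$. Comparison with the residue form of (1) shows that near $\mathcal D_2$ it is a unit times $s^{-1}(Q^2-s^2R_\omega)$. So $P(F_\omega)$ is the required form.

Let $\ell$ be primitive of discriminant $d$. There is ramification along $\ell^\perp$ exactly when $\rho_\ell(x)=x+\frac8d(x,\ell)\ell$ preserves $L$ and is trivial on $V_0$. The first condition forces $d\mid 8$. For $d=1,4$ we have $8\ell/d\in2L+\mathbb Z\delta$, so both conditions hold. For $d=8$ the vector $\ell$ is a root of $L$ and $(\cdot,\ell)$ takes odd values, so the second condition fails. ∎

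In particular $\varphi$ is given by meromorphic functions. It is therefore algebraic, because the Baily–Borel boundary has codimension greater than $1$.

## 3. Components and degrees

For $d\ne2$ let $N_d\subset\mathbb P^4$ be the closure of the image of $\mathcal D_d$. Off the S-planes, the union of the $N_d$ is the locus where the Picard number of the minimal resolution exceeds $16$.

To count components, identify $V_0$ with the space of even subsets $J$ of $\{0,\dots,5\}$, with quadratic form $|J|/2$. Reflections then become transpositions. A subspace of codimension at most $1$ has the form $\{J:|J\cap I|\text{ even}\}$, where $I$ is determined up to complement. There are four $\mathbb S_6$-orbits of such subspaces.

| size of $I$ | subspace | size of orbit |
|---|---|---|
| 0 | $V_0$ | 1 |
| 1 | nondegenerate, Arf invariant $1$ | 6 |
| 2 | hyperplane containing the radical | 15 |
| 3 | nondegenerate, Arf invariant $0$ | 10 |

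**Lemma 3.1.** *Let $M\subset L$ be a nondegenerate sublattice that contains $U^2$ and maps onto $V_0$. Let $\ell\in M^\vee$ be primitive of negative norm, and let $V_\ell\subset V_0$ be the image of $M\cap\ell^\perp$. Then the stabiliser of $\ell$ in $\widetilde O^+(M)$ induces the whole stabiliser of $V_\ell$ in $\mathbb S_6$.*

*Proof.* By Eichler's criterion we may assume that $M\cap\ell^\perp=\langle e,f\rangle\oplus M'$, with $\langle e,f\rangle\cong U$. Number the six points so that $e$ and $f$ reduce to $\{0,2,3,4\}$ and $\{1,2,3,4\}$. Up to complement and permutation of $2,3,4$, the set $I$ defining $V_\ell$ is $\emptyset$, $\{5\}$, $\{2,3\}$ or $\{2,3,5\}$.

A pair $J\in V_\ell$ that is not contained in $\{2,3,4\}$ has nonzero component in $\langle e,f\rangle$. So it lifts to a root $e+cf+k$ or $f+ce+k$ with $k\in M'$. The reflections in these roots give every transposition preserving $I$, except possibly $(23)$, $(24)$ and $(34)$.

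For $I=\emptyset$ and $I=\{5\}$ these transpositions generate the stabiliser. For $I=\{2,3\}$, add $t(e,k)$ with $k\in M'$ lifting $\{2,3\}$, which acts as $(23)(04)$. For $I=\{2,3,5\}$, add $t(e,k)$ with $k$ lifting $\{0,1,3,5\}$. This acts as $(03)(15)(24)$ and exchanges $I$ with its complement. In both cases we get the whole stabiliser. ∎

Let $\sigma(m)$ be the sum of the divisors of a positive integer $m$. Put $\sigma(0)=-1/24$, and put $\sigma(m)=0$ for all other rational $m$. The next lemma is a version of an identity of Borcherds [Bo].

**Lemma 3.2.** *Let $M=U^2\oplus M_0(-1)$, with $M_0\neq0$ even and positive definite. Suppose that a meromorphic modular form of weight $k$, for a subgroup of finite index in $\widetilde O^+(M)$, has divisor $\sum_{\pm\ell\in M^\vee}c(\ell)\,\ell^\perp$. Suppose that $c(\ell)=c(-\ell)$ depends only on the norm and class of $\ell$, and that only finitely many norms occur. For $m\ge0$ and $\lambda\in M_0^\vee$ put $c(m,\lambda)=c(e-mf+\lambda)$. Then for every nonzero $z\in M_0$,*
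$$
k=12\sum_{(m,\lambda)\ne(0,0)}\sigma(m)\,c(m,\lambda)+6\sum_{\lambda\ne0}c(0,\lambda)\frac{(\lambda,z)^2}{(z,z)},
$$
*where the inner products are taken in $M_0$.*

*Proof.* After taking the product of its translates, we may assume that the form is modular for $\widetilde O^+(M)$. Since $M$ splits two hyperbolic planes, Bruinier's converse theorem [Br, Theorem 1.2] applies. It says that the form is, up to a constant, the Borcherds lift of a weakly holomorphic vector-valued form $(f_\mu)$ of weight $-\frac12\operatorname{rk}M_0$. The coefficient of $q^{-m-(\lambda,\lambda)/2}$ in $f_\lambda$ is $c(m,\lambda)$, and the constant term of $f_0$ is $2k$.

Let $E_2=-24\sum_{m\ge0}\sigma(m)q^m$, and for $\mu\in M_0^\vee/M_0$ put
$$
\Theta_\mu=\sum_{\lambda\in\mu}\Bigl((\lambda,z)^2-\tfrac1{12}(z,z)E_2\Bigr)q^{(\lambda,\lambda)/2}.
$$
This is the sum of a theta series with harmonic coefficients and a multiple of the Serre derivative of the theta series of $M_0$. So $(\Theta_\mu)$ is modular of weight $2+\frac12\operatorname{rk}M_0$, and $\sum f_\mu\Theta_\mu$ is weakly holomorphic of weight $2$ for $\mathrm{SL}(2,\mathbb Z)$. Its constant term vanishes by the residue theorem. This is the stated identity. ∎

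**Theorem 3.3.** *Let $d>0$, with $d\ne2$ and $d\not\equiv5,7\pmod 8$. The group $\mathbb S_6$ permutes the irreducible components of $N_d$ transitively. Their number is $1$ if $d$ is odd, $15$ if $4\mid d$, $10$ if $d\equiv2,6\pmod{16}$, and $6$ if $d\equiv10,14\pmod{16}$. Moreover*
$$
\deg N_d=e_d\sum_{j^2\mid d}\mu(j)\,\kappa(d/j^2),
$$
*where $\mu$ is the Möbius function, $e_1=e_4=2$, and $e_d=1$ otherwise.*

*Proof.* Take $\ell=w+x\delta/4+ya/2$ of discriminant $d$, with $w$ primitive. By Theorem 2.1 and Lemma 3.1, the components of $N_d$ correspond to the $\mathbb S_6$-orbit of $V_\ell$.

If $x$ is odd then $V_\ell=V_0$. If $x$ is even then $\ell$ induces a linear form on $V_0$ with kernel $V_\ell$. This kernel contains the radical, which is spanned by $a$, exactly when $y$ is even, that is, when $4\mid d$. If $x$ is even and $y$ is odd, then $V_\ell$ is $U^2/2U^2$ with the form $p\mapsto\frac12(p,p)+(p,w)$. Its Arf invariant is $\frac12(w,w)$. In this case $x^2+2y^2\equiv2$ or $6\pmod{16}$, and the count follows from the table.

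By Proposition 2.2, the equation of $N_d$ gives a form of weight $\deg N_d$. Its divisor is $e_d\sum\mu(j)\mathcal Z_{d/j^2}$ plus an unknown multiple of $\mathcal Z_2$. Apply Lemma 3.2 with $z=\delta$ and with $z=a$, and combine the two identities with weights $5/6$ and $1/6$. We find that a form with divisor $\sum c_d\mathcal Z_d$ has weight $\sum c_d\kappa_0(d)$, where
$$
\kappa_0(d)=12\sum_{x,y\in\mathbb Z}\sigma\Bigl(\frac{d-x^2-2y^2}8\Bigr)+\sum_{x^2+2y^2=d}\Bigl(\frac54x^2+\frac12y^2\Bigr).
$$
Since $\kappa_0(2)=0$, the unknown multiple drops out.

It remains to show that $\kappa_0=\kappa$. With $\theta=\sum q^{x^2+2y^2}$ we have
$$
-\frac12+\sum_{d>0}\kappa_0(d)q^d=\frac34\Bigl(q\frac{d\theta}{dq}-\frac23E_2(8\tau)\theta\Bigr)+\frac12\sum_{x,y}(x^2-2y^2)q^{x^2+2y^2}.
$$
Both terms on the right lie in $M_3(\Gamma_0(8),\chi)$. The series $-\frac12+\sum\kappa(d)q^d$ lies in the same space. Indeed, since $L(-2,\chi)=-3$, it is a combination of the two Eisenstein series and the last theta series. Both series begin $-\frac12+\frac32q+0q^2+5q^3$. The Sturm bound is $3$, so they agree. ∎

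Here are some values.

| $d$ | 1 | 3 | 4 | 6 | 8 | 9 | 10 | 11 | 12 | 14 | 19 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| degree | 3 | 5 | 15 | 20 | 15 | 55 | 24 | 93 | 45 | 48 | 213 |
| components | 1 | 1 | 15 | 10 | 15 | 1 | 6 | 1 | 15 | 6 | 1 |

**Corollary 3.4.** *$N_1$ is the Segre cubic, and $N_4$ is the union of the hyperplanes $u_i+u_j=0$. Thus a point of $\mathcal D\setminus\mathcal D_2$ gives a singular quartic exactly when it lies on $\mathcal Z_4$.*

*Proof.* The sixteen-nodal Kummer quartics have periods in $\delta^\perp\subset\mathcal D_1$, and they are dense in the Segre cubic. A general quartic with $c_0=0$ has ordinary double points at the four coordinate points. Half the sum of their exceptional curves lies in $L^\vee$ and has discriminant $4$. So the fifteen hyperplanes lie in $N_1\cup N_4$, and they must be the fifteen components of $N_4$. ∎

## 4. Kummer quartics and Humbert surfaces

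Call $d>0$ *admissible* if $d\alpha^2-2n^2=1$ for some integers $\alpha>0$ and $n\ge0$. Then $d$ and $\alpha$ are odd. The admissible $d<20$ are $1,3,9,11,19$. Congruences modulo $8$ exclude all other values except $17$, and a solution for $17$ would give a unit of norm $-1$ in $\mathbb Z[\sqrt{34}]$, which does not exist.

Fix a solution $(\alpha,n)$ and a primitive $H\in U^3$ with $(H,H)=2d$. Put
$$
h'=\alpha H-n\delta,\qquad v=2nH-\alpha d\delta,\qquad T_d=H^\perp\cap U^3\cong U^2\oplus\langle-2d\rangle .
$$
These are mutually orthogonal, with $(h',h')=2$ and $(v,v)=-4d$. By Eichler's criterion and Lemma 1.2, some $\gamma\in\mathcal M$ sends $h'$ to $h$. We use $\gamma$ to identify $h'^\perp$ with $L$. Then $T_d/2T_d$ is identified with $V_0$.

The elements of $L^\vee$ are the orthogonal projections $\ell$ of the vectors $\lambda=\xi+k\delta/4\in\Lambda^\vee$, where $\xi\in U^3$. Put $\Delta(\xi)=(\xi,H)^2-2d(\xi,\xi)$. The component of $\xi$ in $T_d^\vee$ has norm $-\Delta(\xi)/2d$. Therefore
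$$
d\cdot\operatorname{disc}\ell=2\Delta(\xi)+s^2,\qquad s=(\lambda,v)=2n(\xi,H)+\alpha dk. \tag{2}
$$
We have $\gcd(4n,\alpha)=1$. So if we vary $k$ and add multiples of $H$ to $\xi$, then $s$ runs through a full residue class modulo $d$. Taking $\xi\in\mathbb ZH$ shows that $v/4$ is a primitive vector of $L^\vee$, of discriminant $d$.

**Theorem 4.1.** *(i) Let $u\in\mathbb P^\circ$. The minimal resolution of $X_u$ is a Kummer surface, with $G$ acting as its group of translations, if and only if $u\in\varphi(\mathcal D_d)$ for some admissible $d$.*

*(ii) For admissible $d$, the hypersurface $N_d$ is irreducible. There is a finite surjective morphism $\psi_d:\mathcal A_{1,d}(2)\to\varphi(\mathcal D_d)$ sending $A$ to a model of $\mathrm{Km}\,A$. If $d>1$, duality lifts to an involution $\Phi$ of $\mathcal A_{1,d}(2)$ such that $\psi_d$ identifies $\mathcal A_{1,d}(2)/\Phi$ with the normalisation of $\varphi(\mathcal D_d)$.*

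*Proof.* Suppose that the resolution is $\mathrm{Km}\,A$, with $G$ acting by translations. The hyperplane class is invariant and algebraic. So it is $\alpha H-n\delta$ for some primitive $H\in\mathrm{NS}(A)$, say of square $2d$. Its degree is $4$, so $d\alpha^2-2n^2=1$. The class $v$ is algebraic, so the period lies in $\mathcal D_d$.

Conversely, let $d$ be admissible. Since $d$ is odd, Theorem 3.3 shows that $\Gamma$ is transitive on the components of $\mathcal D_d$. So any point of $\varphi(\mathcal D_d)$ comes from some $\omega\in v^\perp$. The hyperplane $v^\perp$ is the period domain of $T_d$, which is the Siegel space of marked $(1,d)$-polarised abelian surfaces. Let $A$ be the surface with period $\omega$.

The map $\gamma$ is a Hodge isometry $H^2(\mathrm{Km}\,A,\mathbb Z)\to H^2(Y_\omega,\mathbb Z)$. It preserves the positive cones and carries the translation group to $G$. There is a unique element $w$ of the Weyl group of $Y_\omega$ such that $w\gamma$ preserves the Kähler cones. Both cones are $G$-stable, so by uniqueness $w$ commutes with $G$. The Torelli theorem now gives the isomorphism required in (i).

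The stabiliser of the hyperplane $v^\perp$ in $O^+(L)/\pm1$ is the group of elements fixing $v$. Such an element acts trivially on $T_d^\vee/T_d$. Indeed, the $2$-part of this group has order $2$, and its odd part is glued to $\mathbb Zv$ because $L$ is unimodular at odd primes. Conversely, every element of $\widetilde O^+(T_d)$ extends to $L$ so as to fix $v$. Hence the normalisation of $\varphi(\mathcal D_d)$ is the quotient of Siegel space by
$$
\Gamma^*=\ker\bigl(\widetilde O^+(T_d)\to O(T_d/2T_d)=\mathbb S_6\bigr).
$$

By [GH1], the elements of determinant $1$ in $\widetilde O^+(T_d)$ form the paramodular group $\Gamma_{1,d}/\pm1$. For $d>1$, the group $\widetilde O^+(T_d)$ does not contain $-1$, and its other coset induces duality. Since $d$ is odd, $\Gamma_{1,d}$ maps onto $\mathbb S_6$ with kernel $\Gamma_{1,d}(2)$. So $\Gamma^*$ contains $\Gamma_{1,d}(2)/\pm1$ with index $2$, and its other coset lifts duality. This proves (ii). ∎

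For $d=3$ and $\alpha=n=1$, the class $h'$ is that of the anti-invariant sections of $2H$. So $N_3=N$, and $\psi_3$ lifts the map $\psi$ of [HNS1] to the blow-up, up to the action of $\mathbb S_6$.

More values of $d$ occur if we do not require $G$ to act by translations. We settle this variant only for Picard number $17$.

**Corollary 4.2.** *Suppose that $\mathrm{NS}(A)$ is generated by a polarisation of type $(1,d)$. Then $\mathrm{Km}\,A$ is abstractly isomorphic to the minimal resolution of a quartic in $\mathbb P^4$ if and only if $d\ne2$ and $d=x^2+2y^2$ with $x,y$ coprime.*

*Proof.* The quartics on the S-planes are not birational to K3 surfaces, so only the $Y_\omega$ with $\omega\notin\mathcal D_2$ matter. A K3 surface of Picard number $17$ is determined by its transcendental Hodge structure [Mo, Corollary 2.10]. So $\mathrm{Km}\,A$ is some $Y_\omega$ exactly when $T_d$ embeds primitively in $L$.

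The complement of any copy of $U^2$ in $L$ is an even negative definite binary lattice of determinant $8$, hence is $\langle-2\rangle\oplus\langle-4\rangle$. So an embedding exists exactly when $x^2+2y^2$ represents $d$ primitively. Comparing determinants shows that $\omega$ then lies on $\mathcal D_d$, and it lies on no other $\mathcal D_{d'}$. The model is therefore a quartic exactly when $d\neq2$. ∎

**Theorem 4.3.** *Let $d$ be admissible, and let $(A,H)$ be a $(1,d)$-polarised abelian surface with any level-$2$ structure. For $d'>0$, the point $\psi_d(A)$ lies in $\varphi(\mathcal Z_{d'})$ if and only if there are $\xi\in\mathrm{NS}(A)$ and $s\in\mathbb Z$ with*
$$
2\Delta(\xi)+s^2=dd',\qquad s\equiv2n(\xi,H)\pmod d .
$$
*In particular, $A$ gives a double quadric exactly when this system is soluble for $d'=2$. Otherwise $A$ gives a quartic. That quartic is singular exactly when the system is soluble for $d'=4$, and it lies on the Segre cubic exactly when the system is soluble for $d'=1$.*

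*Proof.* The projection of $\xi+k\delta/4$ is orthogonal to the period of $A$ exactly when $\xi\in\mathrm{NS}(A)$. Now use (2), Theorem 2.1 and Corollary 3.4. ∎

*Remarks.* i) For $d=3$ we have $\Delta(\xi)\equiv(\xi,H)^2\pmod{12}$. The equation $2\Delta+s^2=6$ then forces $\Delta=1$, and $2\Delta+s^2=12$ forces $\Delta=4$. In both cases the congruence can be met by choosing the sign of $s$. These are the product and bielliptic surfaces of [HNS1].

ii) Let $d=2n^2+1>1$, $\alpha=1$ and $\mathrm{NS}(A)=\mathbb ZH$. The quartic is smooth by Theorem 4.3. Its hyperplane class is invariant, and is obtained from $H-n\delta$ by subtracting $(-2)$-curves. Intersecting with the nef class $H$ shows that it is $H-n\delta$ itself. So the sixteen curves $E_p$ have degree $n$. For example, the hypersurface $N_9$ of degree $55$ parametrises quartics with sixteen disjoint conics.

We now return to Nieto's quintic. Let $\Delta>0$ be congruent to $0$, $1$, $4$ or $9$ modulo $12$. Let $\mathcal H_\Delta$ be the union of the hyperplanes $\ell^\perp$ in Siegel space, where $\ell\in T_3^\vee$ is primitive and $-6(\ell,\ell)=\Delta$. We use the same symbol for the resulting Humbert surface in $\mathcal A_{1,3}(2)$. For any positive integer $\Delta$ put
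$$
\kappa'(\Delta)=12\sum_{r\in\mathbb Z}\sigma\Bigl(\frac{\Delta-r^2}{12}\Bigr)+\begin{cases}\Delta&\text{if $\Delta$ is a square,}\\0&\text{otherwise.}\end{cases}
$$

**Theorem 4.4.** *(i) The map $\psi_3$ identifies $\mathcal A_{1,3}(2)/\Phi$ with the blow-up of $N$ in its ten nodes, minus the strict transforms of the S-planes.*

*(ii) The numbers of irreducible components are as follows.*

| $\Delta$ | even | $1 \bmod 24$ | $9\bmod 24$ | $13\bmod 24$ | $21\bmod 24$ |
|---|---|---|---|---|---|
| $\mathcal H_\Delta$ | 15 | 20 | 10 | 12 | 6 |
| $\psi_3(\mathcal H_\Delta)$ | 15 | 10 | 10 | 6 | 6 |

*(iii) For $\Delta>1$, the closure of the image of $\mathcal H_\Delta$ in $N$ is a surface of degree*
$$
5\sum_{j^2\mid\Delta}\mu(j)\,\kappa'(\Delta/j^2).
$$

*Proof.* The blow-up of $N$ is a hypersurface in $\widehat{\mathbb P}$ that is singular only along curves. It is therefore normal, and (i) follows from Theorem 4.1.

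For (ii), write $T=T_3=U^2\oplus\mathbb Zb$ and $\ell=w+rb/6$, so that $\Delta=r^2-6(w,w)$. The class of $\pm\ell$ modulo $T$ is determined by $\Delta$. So $\widetilde O^+(T)$ is transitive on the hyperplanes in $\mathcal H_\Delta$, and we may take $w$ primitive.

If $r$ is even, $V_\ell$ is a hyperplane containing the radical. If $r$ is odd, $V_\ell$ is nondegenerate with Arf invariant $\frac12(w,w)\equiv(\Delta-1)/4\pmod 2$. Lemma 3.1 gives the second row of the table.

A component of $\psi_3(\mathcal H_\Delta)$ has irreducible preimage exactly when some $g\in\Gamma^*$ of determinant $-1$ satisfies $g\ell=\pm\ell$.

Suppose $\Delta$ is even. In the notation of Lemma 3.1, choose $k\in M'$ lifting the nonzero vector of the radical. Then $t(e,k)$ acts on $V_0$ as $(15)$, and so does the reflection in a root orthogonal to $\ell$. Their product is such a $g$.

Suppose $\Delta$ is odd. Then $T\cap\ell^\perp$ is even and unimodular at $2$. An isometry of it that is trivial modulo $2$ has Dickson invariant $0$, hence determinant $1$. So we need $g\ell=-\ell$. By Eichler's criterion and Lemma 3.1, such an element of $\Gamma^*$ exists exactly when $2\ell\in T$, that is, when $3\mid\Delta$. This gives the first row.

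For (iii), we first check that the quotient map by $\Gamma^*$ is unramified along $\mathcal H_\Delta$ for $\Delta>1$. The reflection $\rho_\ell(x)=x+\frac{12}\Delta(x,\ell)\ell$ can preserve $T$ only for $\Delta=1,4,12$. In the last two cases $12\ell/\Delta$ has norm $-6$ or $-2$, so $\rho_\ell$ is nontrivial modulo $2$.

Let $\epsilon_i$ be the elementary symmetric functions of $u_0,\dots,u_5$. The $\mathbb S_6$-invariants in the homogeneous coordinate ring of $N$ form the polynomial ring $\mathbb C[\epsilon_2,\epsilon_3,\epsilon_4,\epsilon_6]$. So some symmetric polynomial $P$, of degree $k$ say, cuts out a multiple $c$ of the surface in (iii). The degree of that surface is $5k/c$. Similarly, $\epsilon_6$ cuts out twice the fifteen planes $u_i=u_j=0$, which are the closure of the image of $\mathcal H_4$ by [HNS1].

The function $\Psi=P^6/\epsilon_6^k$ is invariant under $\widetilde O^+(T)$. Its divisor on Siegel space is
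$$
6c\,\mathcal H_\Delta-2k\,\mathcal H_4+m\,\mathcal H_1
$$
for some integer $m$. Write this divisor as $\sum_D c_D\sum_{j^2\mid D}\mathcal H_{D/j^2}$. Lemma 3.2 gives
$$
0=12\sum_Dc_D\sum_r\sigma\Bigl(\frac{D-r^2}{12}\Bigr)+2\sum_{r>0}r^2c_{r^2}. \tag{3}
$$

A second relation comes from the corank-$1$ boundary. By the limit formulae for theta functions in [HNS2, §§2–3], the quartic tends there to a scroll. This scroll joins $g(z)$ on one fixed line to $g(z+t)$ on the other, where $g:E\to\mathbb P^1$ has degree $2$. The elliptic curve $E$ and the point $t\in E$ are the two parameters on the boundary, and the scroll determines them up to finitely many choices. So these limits are dense in an S-plane.

Neither $P$ nor $\epsilon_6$ vanishes identically on an S-plane, so $\Psi$ has order $0$ along the boundary. On the other hand, $\Psi$ is a Borcherds product by [Br]. Its product expansion [GN, Theorem 2.1] shows that this order is a fixed positive multiple of $\sum_{r>0}r^2c_{r^2}$. That sum therefore vanishes.

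Thus (3) is equivalent to $\sum_D c_D\kappa'(D)=0$. Since $\kappa'(1)=0$ and $\kappa'(4)=3$, this reads
$$
6c\sum_{j^2\mid\Delta}\mu(j)\kappa'(\Delta/j^2)=6k,
$$
which proves (iii). ∎

For $\Delta=1$ and $\Delta=4$ we recover the numbers $20$ and $15$ of [HNS1, Theorems 3.2 and 3.6]. For $\Delta=9,12,13,16$ the images in $N$ have degrees $40,60,120,180$.
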